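# Idle-Depth Characterizes the Subgraph-Closed Parameterizations of Odd Cycle Transversal with a Polynomial Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odd Cycle Transversal asks whether a graph can be made bipartite by deleting at most $\ell$ vertices. In 2011, Jansen and Kratsch began the study of its kernels when the parameter is the size of a given modulator to a graph family $\mathcal F$. We determine which $\mathcal F$ allow a polynomial kernel, among all subgraph-closed families that are closed under disjoint unions or under parity-preserving shortening of paths. These include all minor-closed and all odd-minor-closed families. Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, a polynomial kernel exists exactly when $\mathcal F$ has bounded *idle-depth*, a parameter that we introduce. For odd-minor-closed families, this amounts to bounded elimination distance to bipartite graphs. The proof adapts the bridge-depth method of Bougeret, Jansen, and Sau. We show that idle-depth has two obstructions, odd necklaces and Escher walls, and that both force large minimal blocking sets.

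**Keywords:** odd cycle transversal, polynomial kernel, structural parameterization, blocking set, Escher wall.

## 1 Introduction

**Background and motivation.** An instance $(G,\ell)$ of Odd Cycle Transversal (OCT) asks for at most $\ell$ vertices whose deletion makes $G$ bipartite. The problem has shaped parameterized complexity twice. Iterative compression was invented to solve it [19], and Kratsch and Wahlström [16] brought matroids into kernelization to give it a randomized polynomial kernel in $\ell$. Koana and Kumabe [15] recently made that kernel deterministic.

A kernel in $\ell$ guarantees nothing when the solution is large, even if $G$ is a disjoint union of triangles. One therefore parameterizes by the size of a *modulator*, which is a set $X$ such that $G\setminus X$ lies in a fixed family $\mathcal F$. Jansen and Kratsch [14] set up this family of problems for OCT. They gave polynomial kernels for bipartite graphs of bounded tree-width, and ruled them out for outerplanar, cluster, and co-cluster graphs.

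Since then, the corresponding question has been answered over all minor-closed families for Vertex Cover [2], for Feedback Vertex Set [6], and for many minor-hitting problems [1]. To our knowledge, it has remained open for OCT. Moreover, minor-closed families are too narrow a setting for this problem. The basic positive case is the family of bipartite graphs, and every graph is a minor of a bipartite graph. We therefore ask:

> For which subgraph-closed families $\mathcal F$ does OCT have a polynomial kernel in the size of a modulator to $\mathcal F$?

**Our results.** Call a vertex *idle* if it lies on no odd cycle. The *idle-depth* of a graph is the number of rounds needed to make it bipartite by the following process. In one round, each connected component loses either one vertex, or a connected set of idle vertices to which every remaining part is attached at a single vertex.

A family is *closed under shortening* if it is preserved by the following operation: take a path $uvwx$ where $v,w$ have degree two and $u,x$ are nonadjacent, and replace it by the edge $ux$. We write OCT/$\mathcal F$ for OCT parameterized by the size of a given modulator to $\mathcal F$.

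**Theorem 1.1.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Let $\mathcal F$ be a subgraph-closed family that is closed under disjoint unions or under shortening. Then OCT/$\mathcal F$ has a polynomial kernel if and only if $\mathcal F$ has bounded idle-depth.*

The kernel is deterministic. The statement is false for arbitrary subgraph-closed families (Remark 6.7). For the two standard kinds of families, the criterion takes a familiar form.

**Corollary 1.2.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.*

1. *For odd-minor-closed $\mathcal F$, OCT/$\mathcal F$ has a polynomial kernel if and only if $\mathcal F$ has bounded elimination distance to bipartite graphs.*
2. *For minor-closed $\mathcal F$, OCT/$\mathcal F$ has a polynomial kernel if and only if $\mathcal F$ has bounded elimination distance to forests.*

In general, elimination distance is the wrong measure. Take a tree and attach triangles to it by bridges. Such graphs have unbounded elimination distance to bipartite graphs, but idle-depth at most two, so they allow a polynomial kernel. On the negative side, Theorem 1.1 rules out a polynomial kernel even when $G\setminus X$ has no two vertex-disjoint odd cycles.

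**Techniques.** We follow the plan by which Bougeret, Jansen, and Sau [2] handled Vertex Cover. They define a depth parameter, bridge-depth, that removes an arbitrarily large but simple set in one step. An Erdős–Pósa argument shows that only long necklaces make this depth large. Necklaces have large minimal blocking sets, which rule out a kernel, whereas small depth yields small blocking sets and a recursive kernel.

For OCT, a blocking set forbids colors at some vertices so that no optimal solution survives. We prove the following.

**Theorem 1.3.** *For a subgraph-closed family $\mathcal F$, the following are equivalent.*

1. *$\mathcal F$ has bounded idle-depth.*
2. *The minimal blocking sets of graphs in $\mathcal F$ have bounded size.*
3. *For some $q$, the family $\mathcal F$ contains neither an odd necklace of length $q$ nor an Escher wall of height $q$.*

Three new difficulties arise. First, odd cycles lack the Erdős–Pósa property, because of Escher walls [18]. An Escher wall has no two disjoint odd cycles, so it contains no necklace of length two. We find a different source of hardness inside it: a twisted cylinder whose optimal solutions can flip any one part of the boundary, but must flip some part.

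Second, the Erdős–Pósa theorem for planar minors used in [2] does not see parity. We replace it by a lemma saying that, in the absence of the two obstructions, deleting a whole path lowers the idle-depth only by a constant.

Third, the sets removed in one step are arbitrary connected bipartite graphs rather than trees. We leave them in place, replace what hangs from them by small gadgets, and finish with the kernel for the solution size.

**Related work.** Sets with single-vertex attachments were used as elimination steps in [3], for hitting cliques. Our roots modify that notion by requiring idle vertices. Conflicts and chunks are due to Jansen and Bodlaender [13]. Hols, Kratsch, and Pieterse [12] showed in general how blocking sets give lower bounds and marking rules for Vertex Cover. See [9] for recent work on blocking sets in minor-hitting problems.

The paper [12] also gives a randomized kernel for Vertex Cover with a modulator to bounded elimination distance to bipartite graphs. Through the standard reduction $G\mapsto G\,\square\,K_2$, this yields a randomized version of the positive direction of Corollary 1.2. It gives neither the kernel for idle-depth nor our lower bounds. Necklaces of cycles as obstructions to elimination distance to forests appear in [6, 17], and odd-minor-closed families as a setting for algorithms are studied in [10].

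**Organization.** Section 2 fixes notation, and Section 3 defines idle-depth. Sections 4 and 5 prove the two directions of Theorem 1.3. Section 6 contains the kernel and the lower bounds, and Section 7 lists open questions.

## 2 Preliminaries

**Graphs.** Graphs are finite and simple, "disjoint" means vertex-disjoint, and $[n]=\{1,\dots,n\}$. A *block* is a maximal 2-connected subgraph, a bridge, or an isolated vertex. Every vertex of a non-bipartite block lies on an odd cycle. For a vertex set $Y$, a *$Y$-path* has two distinct ends in $Y$ and no inner vertex in $Y$.

An *odd minor* is obtained by repeatedly deleting vertices or edges, or contracting all edges of an edge cut at once. Shortening contracts the cut around $v$, so odd-minor-closed families are closed under shortening. The *elimination distance* [4] to a family $\mathcal H$ is the least number of rounds after which all components lie in $\mathcal H$, when a round deletes one vertex from each component not yet in $\mathcal H$.

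The *elementary wall of height $h$* has vertices $(a,b)$ for $1\le a\le 2h+2$ and $0\le b\le h$. It has all edges $(a,b)(a+1,b)$, and the edges $(a,b)(a,b+1)$ with $a+b$ odd. The two vertices of degree one are then removed. Its 6-cycles, called *bricks*, form $h$ rows of $h$ bricks each. The $i$-th *vertical path* uses columns $2i-1$ and $2i$, and the $b$-th *horizontal path* uses the vertices $(\cdot,b)$. A *wall* is a subdivision of an elementary wall.

An *Escher wall of height $h$* consists of a bipartite wall $W$ of height $h$ and disjoint paths $P_1,\dots,P_h$, each meeting $W$ only in its ends. The path $P_i$ joins the $i$-th brick of the top row to the $(h+1-i)$-th brick of the bottom row. Each end lies in only one brick, and $W\cup P_i$ is not bipartite.

**Theorem 2.1** (Reed [18]). *For all $k,h$ there is $\rho(k,h)$ such that every graph without $k$ disjoint odd cycles and without an Escher wall of height $h$ can be made bipartite by deleting at most $\rho(k,h)$ vertices.*

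**Theorem 2.2** (Chudnovsky et al. [5]). *Let $U,Y$ be disjoint vertex sets and $N\ge1$. Either there are $N$ disjoint $Y$-paths that meet $U$, or some set of at most $2N-2$ vertices meets all such paths.*

This is the theorem on non-zero paths in group-labelled graphs, where each edge incident with $U$ is labelled by its own generator of a power of $\mathbb Z_2$.

**Colorings and blocking sets.** The *colors* are $+$ and $-$. A *coloring* of $G$ is a map $\varphi\colon V(G)\to\{+,-,0\}$ in which no two adjacent vertices have the same color. Vertices mapped to $0$ are *deleted*, and their number is the *cost* of $\varphi$. The minimum cost is $\mathsf{oct}(G)$.

A *ban* is a pair $(v,c)$ of a vertex and a color, and $\varphi$ *respects* it if $\varphi(v)\ne c$. For a set $B$ of bans, define
$$\mathsf{conf}_G(B)=\min\{\text{cost of }\varphi:\varphi\text{ respects }B\}-\mathsf{oct}(G).$$
Bans on vertices outside $G$ are ignored. This quantity is monotone in $B$ and additive over components. The set $B$ is *blocking* if $\mathsf{conf}_G(B)\ge1$. We write $\mathsf{mbs}(G)$ for the largest size of an inclusion-minimal blocking set. Finally, $N_c(v)=N(v)\times\{c\}$ is the set of bans imposed by giving $v$ color $c$.

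**Parameterized complexity.** A *polynomial kernel* is a polynomial-time map to an equivalent instance whose size is polynomial in the parameter. We use two known results.

**Theorem 2.3** (Koana and Kumabe [15]). *OCT has a deterministic kernel with $O(\ell^{12})$ vertices and edges.*

**Theorem 2.4** (Dell and van Melkebeek [7]). *Let $q\ge3$ and $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, no polynomial-time algorithm maps $q$-SAT instances on $n$ variables to equivalent instances, of any fixed problem, with $O(n^{q-\varepsilon})$ bits.*

## 3 An introduction to idle-depth

Let $G$ be connected. An *idle root* of $G$ is a nonempty set $T$ of idle vertices such that every path with both ends in $T$ lies in $T$. The condition on paths is equivalent to saying that $G[T]$ is connected and that each component of $G\setminus T$ has exactly one neighbor in $T$. A *root* is an idle root or a single vertex.

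**Definition 3.1.** The *idle-depth* $\mathsf{id}(G)$ is defined as follows.

- If $G$ is bipartite, then $\mathsf{id}(G)=0$.
- Otherwise, if $G$ is disconnected, then $\mathsf{id}(G)$ is the maximum over its components.
- Otherwise, $\mathsf{id}(G)=1+\min_T\mathsf{id}(G\setminus T)$, where $T$ ranges over all roots. A root attaining the minimum is a *lowering root*.

For an idle vertex $v$, build a set $T(v)$ as follows. Start from $\{v\}$, and repeatedly add a block that meets the current set and has only idle vertices. A connected union of blocks contains every path between two of its vertices, so $T(v)$ is an idle root. Conversely, a block with two vertices in an idle root lies inside that root. Hence every idle root containing $v$ is a subset of $T(v)$.

**Proposition 3.2.**

1. *If $H$ is a subgraph of $G$, then $\mathsf{id}(H)\le\mathsf{id}(G)$.*
2. *We have $\mathsf{id}(G)\le|Z|+\mathsf{id}(G\setminus Z)$ for all $Z\subseteq V(G)$, and $\mathsf{id}(G)$ is at most the elimination distance of $G$ to bipartite graphs.*
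3. *If $T$ is an idle root of $G$, then $\mathsf{oct}(G)=\mathsf{oct}(G\setminus T)$, and $\mathsf{conf}_{G\setminus T}(N_c(t))=0$ for all $t\in T$ and both colors $c$.*
4. *For fixed $d$, one can test in polynomial time whether $\mathsf{id}(G)\le d$, and if so find a lowering root of each non-bipartite component.*

*Proof.* For Item 1, use induction on $|V(G)|$. We may assume that $G$ and $H$ are connected and non-bipartite. Let $T$ be a lowering root of $G$. If $T$ avoids $H$, then $H\subseteq G\setminus T$ and induction applies. Otherwise $T\cap V(H)$ is a root of $H$, so
$$\mathsf{id}(H)\le1+\mathsf{id}(H\setminus T)\le1+\mathsf{id}(G\setminus T)=\mathsf{id}(G).$$

Item 2 holds because single vertices are roots.

For Item 3, all odd cycles avoid $T$. So a minimum odd cycle transversal $S$ of $G\setminus T$ is also one of $G$. Properly 2-color $G\setminus S$ so that $t$ has color $c$. The restriction to $G\setminus T$ is optimal and respects $N_c(t)$.

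For Item 4, by Item 1 it suffices to try single vertices and the sets $T(v)$. This gives at most $2|V(G)|$ choices per component in a recursion of depth $d$. ∎

## 4 Bounded minimal blocking sets imply bounded idle-depth

We first show that a graph of large idle-depth contains one of two obstructions. We then find large minimal blocking sets in both.

**Definition 4.1.** An *odd necklace of length $q$* is the union of a path, called its *spine*, and $q$ disjoint odd cycles, each of which intersects the spine in a subpath with at least one vertex.

### 4.1 Finding an odd necklace or an Escher wall

Let $\lambda(G)$ be the largest number of disjoint odd cycles that are all met by one path of $G$. This relaxation of necklace length is easier to work with, and we begin by showing that little is lost.

**Lemma 4.2.** *Let $Y$ be the vertex set of at most $p$ disjoint paths. Given $p^2q^3$ disjoint $Y$-paths, each with an inner vertex, there is a path that consists of $q$ of them and of subpaths of the paths forming $Y$.*

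*Proof.* Some $q^3$ of the $Y$-paths join the same two paths $Y_1,Y_2$, which may be equal.

Suppose $Y_1\ne Y_2$. Here $q^2$ of the $Y$-paths suffice. By the Erdős–Szekeres theorem, $q$ of them have their ends in the same order along $Y_1$ and $Y_2$, up to reversal. Traverse them in this order, moving alternately along $Y_2$ and $Y_1$ in between.

Suppose $Y_1=Y_2$. Each $Y$-path spans an interval of $Y_1$, and all ends are distinct. Either $q$ of these intervals are disjoint, or $q^2$ of them share an edge. In the first case, follow $Y_1$ and take the $q$ detours. In the second case, remove the shared edge and apply the previous paragraph. ∎

**Lemma 4.3.** *There is a function $g$ such that every graph with $\lambda(G)\ge g(q)$ contains an odd necklace of length $q$.*

*Proof.* Let a path $P$ meet every cycle of a large family $\mathcal C$ of disjoint odd cycles. Define a connected graph $M$ on $\mathcal C$, where two cycles are adjacent if they are joined by a subpath of $P$ with no inner vertex on a cycle of $\mathcal C$. If $M$ has a path on $q$ vertices, then the corresponding subpaths of $P$, joined by arcs of the cycles, form the spine of a necklace.

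Otherwise a depth-first search tree of $M$ has depth less than $q$. If $\mathcal C$ is large enough, some node has at least $2q^5+2$ children. Let $A$ consist of this node and its ancestors, and let $Y$ be the vertex set of the cycles in $A$. Then $Y$ is the vertex set of fewer than $q$ disjoint paths, and $M\setminus A$ has at least $2q^5+2$ components.

For each component $D$, choose a cycle $C_D\in D$. Choose also a maximal subpath $Q_D$ of $P$ that meets $C_D$ and has no inner vertex in $Y$. This subpath meets only cycles of $A\cup D$, so the paths $Q_D$ are distinct and edge-disjoint. All but at most two are $Y$-paths. Keeping every second one along $P$ leaves $q^5$ disjoint $Y$-paths.

In each of them, replace the part between its first and last vertex on $C_D$ by an arc of $C_D$. The paths remain disjoint. Each now intersects its own cycle in a subpath and avoids the other chosen cycles. Lemma 4.2 provides the spine. ∎

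For a graph $H$ and a set $Y$, let $\mathsf{cl}_Y(H)$ consist of $Y\cap V(H)$ and all vertices on $Y$-paths of $H$. Deleting vertices from $H$ can only shrink this set.

**Lemma 4.4.** *Every path of $H$ with both ends in $T=\mathsf{cl}_Y(H)$ lies in $T$. In particular, a cycle with two vertices in $T$ lies in $T$.*

*Proof.* By Menger's theorem, a vertex $w\notin Y$ is outside $T$ exactly when some set $S\not\ni w$ with $|S|\le1$ meets all paths from $w$ to $Y$. Suppose that such a $w$ lies on a path with both ends in $T$. One of the two subpaths from $w$ to an end $t$ avoids $S$. Then $t\notin Y$, and $S$ also separates $t$ from $Y$. This contradicts $t\in T$. ∎

The next lemma is the main step. Although a path may have arbitrarily many vertices, it can be removed in a constant number of rounds.

**Lemma 4.5.** *For all $q,h$ there is $w$ with the following property. Suppose $\lambda(G)<q$ and $G$ has no Escher wall of height $h$. If $Y$ is the vertex set of at most two disjoint paths of $G$, then $\mathsf{id}(G)\le w+\mathsf{id}(G\setminus Y)$.*

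*Proof.* Write $\mathsf{cl}$ for $\mathsf{cl}_Y$, and let $z=10q^3$. We use the following claim three times.

**Claim.** *If $U$ consists of one vertex from each of some disjoint odd cycles, then there is a set $Z$ with $|Z|\le z$ and $U\cap\mathsf{cl}(G\setminus Z)=\emptyset$.*

Indeed, no path contains $q$ vertices of $U$. So $|U\cap Y|<2q$, and by Lemma 4.2 there are no $4q^3$ disjoint $Y$-paths meeting $U\setminus Y$. Take $Z$ to be $U\cap Y$ together with the set given by Theorem 2.2. This proves the claim.

Let $\mathcal C$ be a maximum family of disjoint odd cycles in $G$. Apply the claim to one vertex of each cycle, obtaining $Z_1$. A cycle of $\mathcal C$ that avoids $Z_1$ is not contained in $\mathsf{cl}(G\setminus Z_1)$. By Lemma 4.4 it has at most one vertex in that set. Apply the claim to these vertices, obtaining $Z_2$.

Let $H=G\setminus(Z_1\cup Z_2)$ and $T=\mathsf{cl}(H)$. Every cycle of $\mathcal C$ that meets $T$ also meets $Z_1$, so there are at most $z$ such cycles. Hence $G[T]$ has no $z+1$ disjoint odd cycles, since otherwise we could enlarge $\mathcal C$ by an exchange. By Theorem 2.1, $G[T]$ has an odd cycle transversal $Z_3$ of size at most $\rho(z+1,h)$.

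By Lemma 4.4, every odd cycle of $H\setminus Z_3$ has at most one vertex in $T$. Let $U$ be the set of vertices of $T$ on such cycles, and choose one such cycle $C_u$ for each $u\in U$. The path $C_u\setminus u$ lies in a component of $H\setminus T$ whose only neighbor in $T$ is $u$. So the cycles $C_u$ are disjoint. Apply the claim to $U$, obtaining $Z_4$.

Put $Z=Z_1\cup Z_2\cup Z_3\cup Z_4$ and $T'=\mathsf{cl}(G\setminus Z)$. Since $T'\subseteq T\setminus U$, all vertices of $T'$ are idle in $G\setminus Z$. By Lemma 4.4, $T'$ meets each component of $G\setminus Z$ in an idle root or not at all. As $Y\subseteq Z\cup T'$, Proposition 3.2 gives
$$\mathsf{id}(G)\le|Z|+1+\mathsf{id}(G\setminus(Z\cup T'))\le 3z+\rho(z+1,h)+1+\mathsf{id}(G\setminus Y).\qquad∎$$

**Theorem 4.6.** *There is a function $f$ such that $\mathsf{id}(G)\le f(q,h)$ whenever $G$ has no odd necklace of length $q$ and no Escher wall of height $h$.*

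*Proof.* By Lemma 4.3, $\lambda(G)<g(q)$. Let $w$ be given by Lemma 4.5 for $g(q)$ and $h$. It applies to all subgraphs of $G$.

For a connected subgraph $K$ and $v\in V(K)$, let $\lambda(K,v)$ be the largest number of disjoint odd cycles of $K$ met by a path of $K$ that starts at $v$. We prove
$$\mathsf{id}(K)\le(w+1)\,\lambda(K,v)$$
by induction on $\lambda(K,v)$. This suffices, since $\lambda(K,v)<g(q)$. We may assume that $K$ is non-bipartite, so $\lambda(K,v)\ge1$.

Suppose first that $v$ lies on an odd cycle $C$ of $K$. Each component $K''$ of $K\setminus V(C)$ has a vertex $v''$ that can be reached from $v$ by following $C$ and then one more edge. Hence $\lambda(K'',v'')<\lambda(K,v)$. Lemma 4.5 with $Y=V(C)$ and induction give the bound.

Suppose now that $v$ is idle in $K$, and let $T=T(v)$. Consider a component $K'$ of $K\setminus T$ with neighbor $t\in T$. Let $J$ be a block containing an edge from $t$ to $K'$, so that $J\setminus t\subseteq K'$. By the definition of $T(v)$, the block $J$ has a non-idle vertex $u$. Since $t$ is idle, $J$ is bipartite. Thus $u$ lies on an odd cycle $C$ in another block. This cycle meets $J$ only in $u$, and it lies in $K'$.

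Let $D$ be a cycle of $J$ through $t$ and $u$, or $D=J$ if $J$ is an edge. Let $Y$ be the vertex set of the disjoint paths $D\setminus t$ and $C\setminus u$. For every $y\in Y$, the graph $D\cup C$ has a path from $t$ to $y$ through $u$.

Each component $K''$ of $K'\setminus Y$ has a vertex $v''$ adjacent to some $y\in Y$. Go from $v$ to $t$ inside $T$, then through $u$ to $y$, and then to $v''$. This path meets $C$, and it meets $K''$ only in $v''$. So $\lambda(K'',v'')<\lambda(K,v)$. Lemma 4.5 and induction give $\mathsf{id}(K')\le w+(w+1)(\lambda(K,v)-1)$. Removing the root $T$ costs one more round. ∎

### 4.2 Blocking sets in the two obstructions

**Lemma 4.7.** *An odd necklace $R$ of length $q\ge2$ has $\mathsf{mbs}(R)\ge q$.*

*Proof.* The cycles $C_1,\dots,C_q$ of the definition are the only cycles of $R$. So an optimal coloring deletes one vertex of each $C_i$ and nothing else. By rerouting the spine $P$ along the other arc where necessary, we may assume that each $C_i$ has a vertex $u_i$ outside $P$.

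Let $B$ ban both colors at every $u_i$. Add one ban at each end of $P$, chosen so that no proper 2-coloring of $P$ respects both. An optimal coloring respecting $B$ would delete exactly the vertices $u_i$ and properly 2-color $P$. Hence $B$ is blocking.

Now drop the two bans at some $u_i$. Delete the first vertex of $P$ on $C_i$, and delete all $u_j$ with $j\ne i$. What remains is a forest with no path between the ends of $P$, so all remaining bans can be respected. Therefore every blocking subset of $B$ has a ban at each $u_i$. ∎

For Escher walls we need a different gadget. Let $r\ge1$ and $m=2r+2$. The graph $\Gamma_r$ has disjoint cycles $D_1,\dots,D_r$, where $D_j$ has vertices $(j,s)$ for $s\in\mathbb Z_{4m}$ in cyclic order. The *station* of $(j,s)$ is $\lfloor s/2\rfloor\in\mathbb Z_{2m}$. The vertex is *inner* if its station has the parity of $j$, and *outer* otherwise. We add two kinds of edges.

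- For $j<r$, a *rung* joins each inner vertex $(j,s)$ to the outer vertex $(j+1,s)$.
- A *chord* joins each inner vertex $(r,s)$ to the inner vertex $(r,s+2m)$. There are $m$ chords.

The outer vertices of $D_1$ are called *ports*. They have degree two and occupy $m$ stations. All other vertices have degree three.

**Definition 4.8.** An *$r$-twister* is a subdivision of $\Gamma_r$ in which a cycle is odd if and only if it uses an odd number of subdivided chords.

**Lemma 4.9.** *An Escher wall of height $h=4r+6$ contains an $r$-twister.*

*Proof.* Let $2\le i\le h-1$. The top end of $P_i$ is an inner vertex of the upper side of the $i$-th top brick. Likewise, the bottom end of $P_{h+1-i}$ is an inner vertex of the lower side of the $i$-th bottom brick. Join these two ends by a path $R_i$ that goes left along the top, descends the $i$-th vertical path, and goes right along the bottom.

The paths $R_i$ are disjoint. For each $b\in[h-1]$, the $b$-th horizontal path meets each $R_i$ in a subpath, and contains a *connector* from $R_i$ to $R_{i+1}$.

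For $j\in[r]$, let $i=h/2-r+j$ and $i'=h+1-i$. Represent $D_j$ by the cycle that descends $R_i$, follows $P_{i'}$, descends $R_{i'}$, and follows $P_i$. For $0\le s<2m$, place $(j,s)$ on $R_i$ and $(j,s+2m)$ on $R_{i'}$, both on horizontal path $s+1$. This is possible because $2m\le h-1$.

Every rung or chord is represented by a connector on the corresponding horizontal path. The chords are those between $R_{h/2}$ and $R_{h/2+1}$. We put each vertex other than a port at the end of its connector. The result is a subdivision of $\Gamma_r$.

Since $W$ is bipartite and no $W\cup P_i$ is, a cycle of this subdivision is odd exactly when it uses an odd number of paths $P_i$. The only links between the left half ($i\le h/2$) and the right half are the paths $P_i$ and the chords. Every cycle uses an even number of these links, which gives the required parities. ∎

**Lemma 4.10.** *An $r$-twister $R$ has $\mathsf{mbs}(R)\ge2r+2$.*

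*Proof.* Call the chords of $\Gamma_r$ *twisted*. In $R$, call one edge of each subdivided chord twisted. Subdividing the twisted edges once more makes $R$ bipartite. So there is $\chi\colon V(R)\to\{+,-\}$ that is equal on the ends of an edge exactly when that edge is twisted.

A *signing* of $R$ or $\Gamma_r$ is any map $\psi$ from the vertices to $\{+,-\}$. An edge is *frustrated* if it is twisted and its ends have equal signs, or it is untwisted and its ends have different signs. In $R$, the frustrated edges are exactly those that are monochromatic under the product $\chi\psi$. Restricting a signing from $R$ to $\Gamma_r$ does not increase the number of frustrated edges. Conversely, every signing of $\Gamma_r$ extends to $R$ with the same number.

Let $B$ consist of the bans $(p,-\chi(p))$ for all ports $p$. In terms of $\psi$, they forbid negative ports.

*Lower bounds.* Consider a signing of $\Gamma_r$ with $F$ frustrated edges. Let $i_j$ and $o_j$ count the negative inner and negative outer vertices of $D_j$. A maximal negative arc of $D_j$ has at most two more inner than outer vertices, and it is bounded by two frustrated edges. If all of $D_j$ is negative, then $i_j=o_j$. Hence
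$$\begin{aligned} i_j&\le o_j+\#\{\text{frustrated edges of }D_j\},\\ o_{j+1}&\le i_j+\#\{\text{frustrated rungs between }D_j\text{ and }D_{j+1}\},\\ m&\le i_r+\#\{\text{frustrated chords}\}.\end{aligned}$$
Adding these up from $D_j$ onward gives
$$F+o_j\ge m\qquad\text{for all }j\in[r].\tag{1}$$
It follows that $F\ge2r$. Indeed, if every $D_j$ has both signs, then each has two frustrated edges. Otherwise, after negating the signing if necessary, some $o_j$ is zero, and (1) applies.

Now let $\varphi$ be a coloring of $R$ of cost $k$. Put $\psi=\chi\varphi$ on the vertices that are not deleted, which frustrates no edge. Give signs to the deleted vertices one at a time. Each has at most three neighbors, so we can choose its sign to create at most one frustrated edge. Thus $k\ge F\ge2r$.

If $\varphi$ respects $B$, then all ports that are not deleted are positive. A deleted port has only two neighbors, so we can treat being positive as its third requirement and violate at most one of the three. Then $k\ge F+o_1\ge m=2r+2$.

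*Upper bounds.* Fix a station $a$ occupied by ports, and note that $a$ is even. Make $(j,s)$ negative exactly when its station is at distance at most $j$ from $a$ in $\mathbb Z_{2m}$. An inner vertex of $D_j$ is at a distance $\delta\equiv j\pmod2$. So $\delta\le j$ if and only if $\delta\le j+1$, and no rung is frustrated.

The ends of a chord are at distances $\delta$ and $2r+2-\delta$, where $\delta\equiv r\pmod 2$. Exactly one of these is at most $r$, so no chord is frustrated. Each $D_j$ has exactly two frustrated edges, and the only negative ports are those at station $a$.

Extend this signing to $R$, and delete one end of each frustrated edge. We obtain a coloring of cost at most $2r$ that respects all bans of $B$ outside station $a$.

Hence $\mathsf{oct}(R)=2r$, the set $B$ is blocking, and every blocking subset of $B$ has a ban at each of the $m$ stations of ports. ∎

Theorem 4.6 proves $(3)\Rightarrow(1)$ in Theorem 1.3. Lemmas 4.7, 4.9, and 4.10 prove $(2)\Rightarrow(3)$.

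## 5 Bounded idle-depth implies bounded-size blocking sets

We now prove $(1)\Rightarrow(2)$. As in [2], the bipartite case drives the induction.

**Lemma 5.1.** *Let $G$ be bipartite. Then $\mathsf{conf}_G(B)$ can be computed in polynomial time. If it is at least $j$, then $\mathsf{conf}_G(B')\ge j$ for some $B'\subseteq B$ with $|B'|\le2j$.*

*Proof.* Fix a proper 2-coloring $\chi$. Let $V_1=\{v:(v,\chi(v))\in B\}$ and $V_2=\{v:(v,-\chi(v))\in B\}$. Each component that remains after deleting a set $S$ must be colored by $\chi$ or by $-\chi$. So $B$ can be respected exactly when $S$ meets all paths from $V_1$ to $V_2$. By Menger's theorem, $\mathsf{conf}_G(B)$ is the maximum number of disjoint such paths. Keep the relevant bans at the ends of $j$ of them. ∎

**Lemma 5.2.** *Let $G$ be connected and let $B$ be a set of bans.*

1. *Let $v\in V(G)$, $H=G\setminus v$, and $\delta=\mathsf{oct}(G)-\mathsf{oct}(H)\in\{0,1\}$. Then $\mathsf{conf}_G(B)+\delta$ is the minimum of $1+\mathsf{conf}_H(B)$ and the values $\mathsf{conf}_H(B\cup N_c(v))$ for the colors $c$ with $(v,c)\notin B$.*
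2. *Let $T$ be an idle root. For $t\in T$, let $H_t$ be the union of the components of $G\setminus T$ adjacent to $t$, and let $a_t=\mathsf{conf}_{H_t}(B)$. Let $B_T$ consist of the bans $(t,c)$ with $t\in T$ such that $(t,c)\in B$ or $\mathsf{conf}_{H_t}(B\cup N_c(t))>a_t$. Then*
$$\mathsf{conf}_G(B)=\sum_{t\in T}a_t+\mathsf{conf}_{G[T]}(B_T).$$

*Proof.* Item 1 lists the three possible values at $v$.

For Item 2, the graph $G[T]$ is bipartite, and $\mathsf{oct}(G)=\sum_t\mathsf{oct}(H_t)$ by Proposition 3.2. A coloring of $G[T]$ that respects $B_T$ extends to each $H_t$ at cost $\mathsf{oct}(H_t)+a_t$, respecting $B$. This gives "$\le$".

Conversely, take a coloring of $G$ that respects $B$. It spends at least $\mathsf{oct}(H_t)+a_t$ on each $H_t$. It spends at least one more whenever $t$ violates a ban of $B_T$. Use this surplus to delete $t$. The resulting coloring of $G[T]$ respects $B_T$, which gives "$\ge$". ∎

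Let $\beta_d=2\cdot8^d$.

**Theorem 5.3.** *Let $\mathsf{id}(G)\le d$. If $\mathsf{conf}_G(B)\ge j$, then $\mathsf{conf}_G(B')\ge j$ for some $B'\subseteq B$ with $|B'|\le\beta_d\,j$. In particular, $\mathsf{mbs}(G)\le\beta_d$. For fixed $d$, both $\mathsf{oct}(G)$ and $\mathsf{conf}_G(B)$ can be computed in polynomial time.*

*Proof.* Call such a set $B'$ a *witness*. We use induction on $d$, with Lemma 5.1 as the base. The bound is linear in $j$ and conflicts are additive over components. So we may assume that $G$ is connected, $\mathsf{id}(G)=d\ge1$, and $j\ge1$. Let $T$ be a lowering root and $\beta=\beta_{d-1}$.

Suppose $T=\{v\}$. Each of the at most three terms in Lemma 5.2(1) is at least $j+\delta\le j+1$. By induction, each of these inequalities has a witness in $H$ of size at most $\beta(j+1)$. Let $B'$ consist of the bans of $B$ that occur in these witnesses or lie on $v$. By monotonicity, all terms remain at least $j+\delta$ for $B'$. Moreover, $|B'|\le3\beta(j+1)+2\le8\beta j$.

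Suppose $T$ is an idle root, and let $a=\sum_ta_t$. If $a\ge j$, then a witness in $G\setminus T$ suffices, by Lemma 5.2(2). Otherwise Lemma 5.1 gives $B_T'\subseteq B_T$ with $|B_T'|\le2(j-a)$ and $\mathsf{conf}_{G[T]}(B_T')\ge j-a$. Form $B'$ from:

- a witness for $\mathsf{conf}_{H_t}(B)\ge a_t$, for each $t\in T$;
- each ban of $B_T'$ that lies in $B$;
- for each other $(t,c)\in B_T'$, the bans of $B$ in a witness for $\mathsf{conf}_{H_t}(B\cup N_c(t))\ge a_t+1$.

Replacing $B$ by $B'$ leaves every $a_t$ unchanged, and the new set $B_T$ still contains $B_T'$. So $\mathsf{conf}_G(B')\ge j$. Each $t$ occurs at most twice in $B_T'$, and therefore
$$|B'|\le\beta a+\sum_{(t,c)\in B_T'}\beta(a_t+1)\le3\beta a+2\beta(j-a)\le3\beta j.$$

For the algorithm, find lowering roots by Proposition 3.2 and evaluate Lemma 5.2 recursively. The recursion has depth $d$, and each call makes a constant number of calls per component of $G\setminus T$. ∎

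This completes the proof of Theorem 1.3.

The exponential dependence on $d$ is necessary. Take a path on $2^d-1$ vertices and identify each vertex with a vertex of its own triangle. Repeatedly deleting the middle vertex of the path shows that the idle-depth is at most $d$. For $d\ge2$, Lemma 4.7 gives a minimal blocking set of size at least $2^d-1$.

## 6 Kernelization for modulators to bounded idle-depth

For each fixed $d$, we consider the following problem.

> **OCT with a modulator to idle-depth $d$**
> **Input:** A graph $G$, an integer $\ell$, and a set $X\subseteq V(G)$ with $\mathsf{id}(G\setminus X)\le d$.
> **Parameter:** $|X|$.
> **Question:** Is $\mathsf{oct}(G)\le\ell$?

**High-level ideas of the kernelization algorithm.** We cut $G\setminus X$ into pieces along lowering roots and mark polynomially many of them. The marked pieces ensure that an optimal coloring of $X$ causes no conflict on any unmarked piece. An unmarked piece can then only forbid a color at the vertex from which it hangs. By Theorem 5.3, it does so because of a bounded number of vertices of $X$.

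There are only polynomially many such reasons, and we represent each one by gadgets inside the modulator. The unmarked pieces can then be deleted. Moving one vertex per marked piece into the modulator lowers the depth.

### 6.1 Switches

A *literal* over $X$ is a pair $(x,e)$ of a vertex $x\in X$ and a color $e$. It is *true* under $\varphi$ if $\varphi(x)=e$. A set of literals is true if all its members are.

Our constructions add two independent sets $A_+$ and $A_-$, with all edges between them. A coloring is *normal* if some vertex of $A_+$ has color $+$ and some vertex of $A_-$ has color $-$. If neither set is entirely deleted, then the coloring or its negation is normal.

For a nonempty set $L$ of literals and a color $c$, an *$(L,c)$-switch* is a clique on $|L|+2$ new vertices:

- for each $(x,e)\in L$, a vertex $w_{x,e}$ adjacent to $x$ and to all of $A_{-e}$;
- an *output* $y$ adjacent to all of $A_{-c}$;
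- one spare vertex.

**Lemma 6.1.**

1. *Every coloring deletes at least $|L|$ vertices of the switch.*
2. *If a normal coloring deletes exactly $|L|$ of them and $L$ is true, then $y$ has color $c$.*
3. *Every coloring of $X$, with $A_+$ colored $+$ and $A_-$ colored $-$, extends to the switch with exactly $|L|$ deletions, such that $y$ has color $c$ if $L$ is true and is deleted otherwise.*

*Proof.* At most two vertices of a clique survive, which gives Item 1. In Item 2, every $w_{x,e}$ has neighbors of both colors and is deleted. So $y$ survives, and it has a neighbor of color $-c$.

For Item 3, if $L$ is true, keep $y$ with color $c$. Otherwise keep one vertex $w_{x,e}$ whose literal is not true, with color $e$. In both cases, keep the spare vertex with the opposite color. ∎

### 6.2 Lowering the depth

Let $(G,X,\ell)$ be an instance with $d\ge1$. Put $k=|X|$ and $R=G\setminus X$. We assume $k\ge1$, since otherwise Theorem 5.3 solves the instance. Compute a lowering root of each non-bipartite component of $R$.

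- If the root is a single vertex, the whole component is a *free piece*, and the root is its *handle*.
- Otherwise, each component left after removing the root is a *pendant piece*, and its neighbor in the root is its *handle*.

The pieces are disjoint and pairwise nonadjacent. The vertices of $R$ outside all pieces induce a bipartite graph. By Proposition 3.2, $\mathsf{oct}(R)$ is the sum of $\mathsf{oct}(K)$ over all pieces $K$.

For a set $L$ of literals, let $B(L)=\bigcup_{(x,e)\in L}N_e(x)$. We say that $L$ *conflicts* with a piece $K$ if $B(L)$ is blocking in $K$. If $K$ is pendant with handle $t$, we say that $L$ *excludes $c$ at $K$* if $B(L)\cup N_c(t)$ is blocking in $K$. A *chunk* is a nonempty set of at most $\beta_d$ literals.

**Observation 6.2.** *If $L$ conflicts with $K$, or excludes $c$ at $K$, then so does some chunk contained in $L$.*

Indeed, by Theorem 5.3 there is a blocking subset with at most $\beta_d$ bans. For each of its bans in $B(L)$, choose one literal responsible for it. At least one literal is chosen, because neither $\emptyset$ nor $N_c(t)$ is blocking in $K$ (Proposition 3.2).

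**Rule 1.** Perform the following steps.

1. For each chunk, mark $k+1$ pieces with which it conflicts, or all such pieces if there are fewer.
2. Add $A_+$ and $A_-$, each of size $k+1$. For each chunk $L$ and color $c$, add $k+1$ copies of the $(L,c)$-switch.
3. Whenever a chunk $L$ excludes $c$ at an unmarked pendant piece, join the handle of that piece to the outputs of all $(L,c)$-switches.
4. Delete all unmarked pieces, and call the resulting graph $G'$.

Let $u$ be the sum of $\mathsf{oct}(K)$ over the unmarked pieces, and let $s$ be the sum of $|L|$ over all added switches. Set $\ell'=\ell-u+s$. Let $X'$ consist of $X$, all new vertices, and the handles of the marked pieces.

*Proof of safeness.* We show that $\mathsf{oct}(G')=\mathsf{oct}(G)-u+s$.

Take an optimal coloring $\varphi$ of $G$, and discard the unmarked pieces. Extend it to the new vertices by Lemma 6.1(3). The only possible monochromatic edges join a handle $t$ of color $c$ to an output of color $c$. In that case, a true chunk excludes $c$ at an unmarked piece $K$ with handle $t$. So $\varphi$ spends at least $\mathsf{oct}(K)+1$ on $K$. Delete $t$ and charge it to $K$. Different handles are charged to different pieces, so $\mathsf{oct}(G')\le\mathsf{oct}(G)-u+s$.

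For the converse, let $u'$ be the sum of $\mathsf{oct}(K)$ over the marked pieces. Deleting all of $X$ shows that $\mathsf{oct}(G)\le k+u+u'$, and therefore $\mathsf{oct}(G')\le k+u'+s$. Every coloring of $G'$ spends at least $u'+s$ on the marked pieces and the switches. So an optimal coloring $\varphi'$ has at most $k$ deletions beyond these minimum amounts. This has three consequences.

- Neither $A_+$ nor $A_-$ is entirely deleted, so we may assume that $\varphi'$ is normal.
- For every true chunk $L$ and every color $c$, some copy of the $(L,c)$-switch has exactly $|L|$ deletions. Its output has color $c$.
- No true chunk conflicts with $k+1$ marked pieces. By Step 1, no true chunk conflicts with an unmarked piece.

Let $K$ be an unmarked piece. If $K$ is free or its handle is deleted, then the third point and Observation 6.2 show that $\varphi'$ extends to $K$ at cost $\mathsf{oct}(K)$.

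Otherwise $K$ is pendant and its handle has some color $c$. By the second point and Step 3, no true chunk excludes $c$ at $K$. By Observation 6.2, $\varphi'$ again extends to $K$ at cost $\mathsf{oct}(K)$.

These extensions are independent of each other. Discarding the new vertices gives $\mathsf{oct}(G)\le\mathsf{oct}(G')-s+u$. ∎

### 6.3 Applying recursion

**Theorem 6.3.** *For every fixed $d$, OCT with a modulator $X$ to idle-depth $d$ has a deterministic kernel of size $O_d\big(|X|^{2^{O(d^2)}}\big)$.*

*Proof.* There are at most $(2k+1)^{\beta_d}$ chunks. So Rule 1 runs in polynomial time by Theorem 5.3, and $|X'|=O_d(k^{\beta_d+1})$. The graph $G'\setminus X'$ is a disjoint union of a bipartite graph, the marked pendant pieces, and the marked free pieces without their handles. Hence $\mathsf{id}(G'\setminus X')\le d-1$.

After $d$ applications, we have an equivalent instance $(G^*,X^*,\ell^*)$ in which $G^*\setminus X^*$ is bipartite. The exponent in the bound on $|X^*|$ is $\prod_{i=1}^d(\beta_i+1)=2^{O(d^2)}$.

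If $\ell^*<0$ or $\ell^*\ge|X^*|$, the answer is immediate. Otherwise apply Theorem 2.3, and declare the whole vertex set of its output to be the modulator. ∎

The output has empty remainder, so this is also a kernel for OCT/$\mathcal F$ whenever $\mathcal F$ is subgraph-closed and has idle-depth at most $d$.

### 6.4 Negative result and proof of Theorem 1.1

The next lemma uses a minimal blocking set as a disjunction, following the approach for Vertex Cover in [12]. We allow each alternative to be an entire formula, so that a single component can suffice.

**Lemma 6.4.** *Suppose we are given a graph $R$, the number $\mathsf{oct}(R)$, a minimal blocking set $B$ of $R$ with $|B|\ge q$, and a formula*
$$\Phi=\bigwedge_{j\in[N]}\ \bigvee_{i\in[q]}\Phi_{j,i},$$
*where each $\Phi_{j,i}$ is a CNF on $x_1,\dots,x_n$ with one to three literals per clause. In polynomial time we can construct $(G,X,\ell)$ such that $|X|=O(n^3)$, the graph $G\setminus X$ consists of $N$ disjoint copies of $R$, and $\mathsf{oct}(G)\le\ell$ if and only if $\Phi$ is satisfiable.*

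*Proof.* Create vertices $x_1,\dots,x_n$, where color $+$ stands for the value true. Add $A_+$ and $A_-$, each of size one. For each possible clause $C$ with one to three literals, let $L_C$ be the set of literals $(x,e)$ stating that $C$ is falsified. Add one $(L_C,c)$-switch for each color $c$. All these vertices form $X$.

Partition $B$ into nonempty sets $B_1,\dots,B_q$, and take $N$ copies of $R$. For every $j$ and $i$, every clause $C$ of $\Phi_{j,i}$, and every $(v,c)\in B_i$, join the vertex $v$ of copy $j$ to the output of the $(L_C,c)$-switch. Let $\ell$ be $N\cdot\mathsf{oct}(R)$ plus the sum of $|L_C|$ over all switches.

Given a satisfying assignment, color $X$ by Lemma 6.1(3). For each $j$, some $\Phi_{j,i}$ is true, so all outputs attached to copy $j$ on account of $B_i$ are deleted. By minimality, $R$ has an optimal coloring that respects $B\setminus B_i$. Use it on copy $j$. The total cost is $\ell$.

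Conversely, a coloring of cost at most $\ell$ is optimal on every switch and on every copy of $R$, and it deletes nothing else. We may assume that it is normal, and we read an assignment from $x_1,\dots,x_n$. If $\Phi_{j,i}$ is false, then copy $j$ respects $B_i$ by Lemma 6.1(2). Since $B$ is blocking, this cannot hold for all $i$. So $\Phi$ is satisfied. ∎

**Theorem 6.5.** *Let $\mathcal F$ be subgraph-closed, of unbounded idle-depth, and closed under disjoint unions or under shortening. If OCT/$\mathcal F$ has a polynomial kernel, then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* Suppose that the kernel outputs $O(|X|^\delta)$ bits.

*Disjoint unions.* Fix an integer $q>\max(3\delta,2)$. By Theorem 1.3, some $R\in\mathcal F$ has $\mathsf{mbs}(R)\ge q$. A $q$-SAT instance has the form in Lemma 6.4, with each $\Phi_{j,i}$ a single literal. The lemma and the kernel compress it to $O(n^{3\delta})$ bits, so Theorem 2.4 applies.

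*Shortening.* By Theorem 4.6 and Lemma 4.9, for every $r$ the family $\mathcal F$ contains an odd necklace of length $4r+6$ or an $r$-twister. Both are subdivisions of simple graphs with $O(r^2)$ vertices and edges. Shorten every subdivided edge to length at most three. This preserves parities, so the result is still a necklace or a twister. By Lemmas 4.7 and 4.10, for every $q$ there is $R_q\in\mathcal F$ with $O(q^2)$ vertices and $\mathsf{mbs}(R_q)\ge q$.

We may be unable to compute $R_q$. We therefore repeat the argument of Fortnow and Santhanam [8], with $R_q$, its blocking set, and $\mathsf{oct}(R_q)$ as advice.

Apply Lemma 6.4 with $N=1$, followed by the kernel. This maps any $q$ formulas in 3-CNF on $n$ variables to a string of at most $\tau=n^{O(1)}$ bits, where $\tau$ does not depend on $q$. The string is a no-instance exactly when all $q$ formulas are unsatisfiable. Fix $q=\tau+1$. With the advice, the map is computable in time polynomial in $n$.

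Let $\mathcal U$ be any nonempty set of unsatisfiable formulas. There are fewer than $2^q$ possible outputs, so one of them has at least $(|\mathcal U|/2)^q$ preimages in $\mathcal U^q$. At least half of the members of $\mathcal U$ occur in these preimages.

There are $2^{O(n^3)}$ formulas, viewed as sets of clauses. Start with all unsatisfiable ones, and repeat the halving step on those not yet covered. This gives a list of $O(n^3)$ no-instances such that a formula is unsatisfiable exactly when it occurs in a tuple mapped into the list. Add the list to the advice, and guess the tuple. Thus $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, which is equivalent to the stated containment. ∎

Theorems 6.3 and 6.5 together prove Theorem 1.1. Applied to the example at the end of Section 5, the first part of the proof also shows that the exponent in Theorem 6.3 must be at least $(2^d-1)/3$ for $d\ge2$, under the same assumption.

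To derive Corollary 1.2, we use the observation from [2] that two longest necklace-like structures must intersect. A related bound for rooted path minors appears in [11].

**Lemma 6.6.** *An odd-minor-closed family $\mathcal F$ of bounded idle-depth has bounded elimination distance to bipartite graphs.*

*Proof.* By Theorem 1.3, $\mathcal F$ has no odd necklace of some length $q$. Let $G\in\mathcal F$ be connected and non-bipartite, with lowering root $T$. We show that after at most $q^3$ rounds of vertex elimination, every component is bipartite or is a component of $G\setminus T$. Induction on the idle-depth then proves the lemma. The case $|T|=1$ is clear, so let $T$ be an idle root.

Let $U\subseteq T$ be the set of neighbors of the non-bipartite components of $G\setminus T$. A *comb* is a path in $G[T]$ together with disjoint, possibly trivial, paths in $G[T]$ from $U$ to it, called *teeth*. Every comb has fewer than $q$ teeth. Otherwise, extend $q$ teeth to odd cycles outside $T$. In the resulting subgraph the teeth consist of bridges, and contracting them gives a necklace of length $q$ as an odd minor.

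A comb with $j$ teeth splits into a sequence of $j$ disjoint connected sets that meet $U$, with consecutive sets adjacent. Conversely, every such sequence contains a comb with $j$ teeth.

Let $H$ be a connected subgraph of $G[T]$ that meets $U$, and let $Y$ be a comb in $H$ with the maximum number $j$ of teeth. Every other such comb intersects $Y$. Otherwise, connect the two sequences by a path and keep the longer side of each, including the sets where the path ends. This gives a sequence of at least $j+1$ sets.

The comb $Y$ is covered by at most $q$ paths. Given $q^2$ disjoint paths from $U$ to $Y$, some $q$ of them would end on the same covering path and form a comb with $q$ teeth. So by Menger's theorem, fewer than $q^2$ vertices separate $U$ from $Y$ in $H$. After deleting them, each component avoids $U$ or avoids $Y$, so its combs have fewer than $j$ teeth.

Repeating this at most $q$ times eliminates $U$ within $q^3$ rounds. The components of the remainder of $G$ that still meet $T$ are then bipartite. ∎

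*Proof of Corollary 1.2.* Item 1 follows from Theorem 1.1, Proposition 3.2, and Lemma 6.6.

Minor-closed families are odd-minor-closed, so Theorem 1.1 also applies in Item 2. Bounded elimination distance to forests implies bounded idle-depth. Conversely, Dekker and Jansen [6] (see also [17]) show that a minor-closed family of unbounded elimination distance to forests contains arbitrarily long chains of disjoint triangles, with consecutive triangles joined by an edge. These are odd necklaces, so the idle-depth is unbounded by Theorem 1.3. ∎

**Remark 6.7.** Theorem 1.1 needs some closure assumption beyond subgraphs. Let $\mathcal F$ consist of the subgraphs of those odd necklaces of length $q$, for any $q$, whose cycles all have $2^q+1$ vertices. Its idle-depth is unbounded. However, an $n$-vertex instance of OCT/$\mathcal F$ has $\mathsf{oct}(G)\le|X|+\log_2n$. If $|X|\le\log_2n$, the single-exponential algorithm of [19] solves it in polynomial time. Otherwise $\mathsf{oct}(G)\le2|X|$, and Theorem 2.3 gives a polynomial kernel.

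## 7 Conclusion

We have determined when a modulator to a subgraph-closed family gives OCT a polynomial kernel, under either of two mild closure assumptions. The obstructions are odd necklaces, which play the role of the necklaces in [2], and Escher walls, which have no counterpart there.

Our kernel assumes that the modulator is given. Can one compute in polynomial time a modulator to constant idle-depth whose size is polynomial in the optimum? The exponent of the kernel also remains open: it lies between $2^{\Omega(d)}$ and $2^{O(d^2)}$.

Hereditary families are a natural next target. Theorem 1.3 does not extend to them as stated, since complete tripartite graphs have unbounded idle-depth but minimal blocking sets of bounded size. Finally, it would be interesting to extend the dichotomy to Group Feedback Vertex Set over a fixed finite group, of which OCT is the case $\mathbb Z_2$.
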